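\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Tube}{\mathcal T}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{Dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Isotropic passive media]
{Isotropic passive media -- realization, interpolation and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous linear medium that respects the light cone and produces no energy is described by a holomorphic matrix function with non-negative imaginary part on the tube $\{(\omega,k)\in\C\times\C^d:\im\omega>|\im k|\}$. We settle, for isotropic media in every dimension, the problem of whether all such functions come from local, energy conserving systems. The answer consists of three theorems.
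\begin{enumerate}
\item The Realization Theorem: Every isotropic response acting on differential forms, in particular every isotropic conductivity tensor, is realized by copies of the Hodge--Dirac system coupled at each point of space.
\item The Interpolation Theorem: A finite semidefinite criterion decides whether given values of the longitudinal and transverse responses belong to a single medium.
\item The Classification Theorem: Differential forms are the only tensor fields for which a local realization always exists. For every other type, the stress tensor included, there is a rational counterexample.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classification}
Nevanlinna's integral formula and Naimark's dilation theorem combine to give a basic fact of linear system theory.

\medskip
\noindent\textbf{Theorem (Nevanlinna, Naimark).} {\em Let $F$ be a holomorphic matrix function on the upper half plane with $\im F\ge0$ and $\sup_{y>0}y\|F(iy)\|<\infty$. Then $F(\omega)=V^*(T-\omega)^{-1}V$ with $T$ self-adjoint and $V$ bounded.}
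\medskip

In physical terms, a causal device that only absorbs energy is the visible part of a system that conserves energy. This underlies the conservative extensions of dispersive media, see \cite{FS} and \cite{CJ}. Our subject is the corresponding statement when the response also depends on a wave vector $k$ and no signal travels faster than light. The half plane is then replaced by the tube
$$\Tube_d=\{p=(\omega,k)\in\C\times\C^d:\ \im\omega>|\im k|\}.$$

\begin{defn}
Let $E$ be a finite dimensional Hilbert space. A response on $E$ is a holomorphic function $F:\Tube_d\to B(E)$ with $\im F\ge0$. If $E$ carries a continuous unitary representation $\rho$ of $O(d)$, a function $F:\Tube_d\to B(E)$ is called isotropic if
$F(\omega,gk)=\rho(g)F(\omega,k)\rho(g)^{-1}$ for all $g\in O(d)$.
\end{defn}

Vladimirov showed in 1969 that, up to a change of variables and a reality condition, responses are the Fourier--Laplace transforms of the convolution operators that are passive relative to the light cone \cite{Vl}. They have returned in quantum field theory: Creminelli, Longo, Salehian and Zahed \cite{CLSZ} show that $\omega G(\omega,k)$ belongs to this class, where $G$ is the retarded Green's function of a passive state. The available descriptions are dispersion relations \cite{Le}, \cite{Vl}, \cite{CLSZ}, which recover a response from its spectral density. That density cannot be chosen freely, because causality subjects it to infinitely many constraints. Consequences for permittivities and for dispersion laws are derived in \cite{CJSS}, \cite{CMM} and \cite{PS}.

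There is a construction in which causality and passivity are both automatic. Call $K(k)=k_1K_1+\dots+k_dK_d$ a \emph{velocity symbol} if the $K_j$ are self-adjoint operators on a Hilbert space $\X$ and $\|K(\xi)\|\le|\xi|$ for $\xi\in\R^d$. Let $T$ be self-adjoint on $\X$, possibly unbounded, and let $V\in B(E,\X)$. The symmetric hyperbolic system
$$i\partial_t\psi=T\psi-i\sum_jK_j\partial_{x_j}\psi-Vf,$$
with input $f$ and output $V^*\psi$, has the response
\begin{equation}\label{ham}
F(\omega,k)=V^*\big(T+K(k)-\omega\big)^{-1}V .
\end{equation}
This function obeys the sum rule
\begin{equation}\label{sumrule}
\sup_{y>0}\ y\,\|F(iy,0)\|<\infty .
\end{equation}
To include responses of arbitrary growth, we keep only the energy balance of the system.

\begin{defn}
A response $F$ is local if there are a velocity symbol $K$ on a Hilbert space $\X$ and a function $u:\Tube_d\to B(E,\X)$ such that, with $L(p)=\omega-K(k)$,
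\begin{equation}\label{balance}
F(p)-F(p')^*=u(p')^*\big(L(p)-L(p')^*\big)u(p)\quad\mbox{for all }p,p'\in\Tube_d.
\end{equation}
\end{defn}

Equation \eqref{balance} says that the power supplied equals the time derivative of the energy density $\|\psi\|^2$ plus the divergence of the flux $(\langle K_j\psi,\psi\rangle)_j$. The function \eqref{ham} satisfies it with $u=(T-L)^{-1}V$. Conversely, a local response obeying \eqref{sumrule} has the form \eqref{ham}, by Lemma \ref{hamiltonian} below.

The realization problem asks whether every response is local. Applying the theorem above at each real $k$ does not help, since it gives no control on how the operator depends on $k$. For $d=1$ the tube is a product of two half planes, and the answer is yes by Agler's theorem on the bidisk \cite{Ag}; see \cite{ATY} and \cite{BK} for its half plane forms. If $\rho$ is trivial, an isotropic response is a symmetric function of $\omega\pm|k|$. This case is covered by the realization theorems on the symmetrized bidisk in \cite{AY} and \cite{BS}, and rational matrix versions on the symmetrized bihalfplane appear in \cite{BPWW}. For $d\ge2$ we know of no earlier answer for vector fields, such as an electric current, or for higher tensors.

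Write $\Lambda^r$ for the $r$th exterior power of $\C^d$ with its natural action of $O(d)$. Our main result is the following.

\medskip
\noindent\textbf{Classification Theorem.} {\em Let $d\ge2$.
\begin{enumerate}
\item If $E$ is a direct sum of copies of $\Lambda^0,\dots,\Lambda^d$, then every isotropic response on $E$ is local. Those that obey \eqref{sumrule} have the form \eqref{ham}.
\item For every other representation $E$ of $O(d)$, there is an isotropic response on $E$ that is not local. It can be chosen rational, odd in $\omega$ and obeying \eqref{sumrule}.
\item Let $G$ be a closed subgroup of $O(d)$. All $G$-invariant scalar responses are local if and only if $G$ is transitive on the unit sphere.
\end{enumerate}}
\medskip

In three dimensions, part (1) covers any coupled family of scalars, vectors, pseudovectors and pseudoscalars. Part (2) applies to symmetric tensors of rank two, and part (3) to every crystal class.

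\subsection{Interpolation}
Pick's theorem lists all the inequalities that tie together finitely many values of a function of $\omega$ with non-negative imaginary part. For scalar functions on the bidisk and on the symmetrized bidisk, such lists are in \cite{AM} and \cite{BS}. We give the list for an isotropic response on $E=\Lambda^1=\C^d$, $d\ge2$. The basic example is $i$ times a conductivity tensor. Such a response has a longitudinal and a transverse part, defined on $\Tube_1$ by
$$F(\omega,\kappa e_1)e_1=F_{\parallel}(\omega,\kappa)e_1,\qquad F(\omega,\kappa e_1)e_2=F_{\perp}(\omega,\kappa)e_2 .$$
The two parts agree on the whole half plane $\kappa=0$, so they cannot be interpolated separately. Nevertheless there is a finite criterion.

\medskip
\noindent\textbf{Interpolation Theorem.} {\em For $j=1,\dots,n$, let $(\omega_j,\kappa_j)\in\Tube_1$, $w_j\in\C$ and a label $\tau_j\in\{\parallel,\perp\}$ be given. There is an isotropic response on $\C^d$ with $F_{\tau_j}(\omega_j,\kappa_j)=w_j$ for all $j$ if and only if there are vectors $x_j,y_j\in\C^{2n}$ such that
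\begin{align}
\langle\omega_jx_j-\kappa_jy_j,x_m\rangle-\langle x_j,\omega_mx_m-\kappa_my_m\rangle&=w_j-\overline{w}_m&&\mbox{for all }j,m,\label{I1}\\
\langle\omega_jy_j-\kappa_jx_j,y_m\rangle-\langle y_j,\omega_my_m-\kappa_mx_m\rangle&=0&&\mbox{if }\tau_j=\tau_m.\label{I2}
\end{align}}

These are linear equations for one positive semidefinite matrix of size $2n$, namely the Gram matrix of the vectors. They do not depend on $d$.

\subsection{Realization}
The positive statements above come from a formula. Let $\Lambda=\bigoplus_r\Lambda^r$, let $\varepsilon_j$ be exterior multiplication by $e_j$, and put
$$\gamma(k)=\sum_{j=1}^dk_j(\varepsilon_j+\varepsilon_j^*).$$
This is the symbol of the Hodge--Dirac operator. It is a velocity symbol because $\gamma(\xi)^2=|\xi|^2$ for real $\xi$. We write $c(X)=(X-i)(X+i)^{-1}$ for the Cayley transform. Suppose that
\begin{equation}\label{formtype}
E=\bigoplus_{r=0}^dM_r\otimes\Lambda^r,
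\end{equation}
where $O(d)$ acts trivially on the multiplicity spaces $M_r$. Given a Hilbert space $H$ and unitaries $U_r$ on $M_r\oplus H$ for $0\le r\le d$, write
$$U=\bigoplus_rU_r\otimes I_{\Lambda^r}=\begin{pmatrix}A&B\\C&D\end{pmatrix}\quad\mbox{on }E\oplus(H\otimes\Lambda).$$
With $L(p)=I_H\otimes(\omega-\gamma(k))$ and $Z(p)=c(L(p))$, define
\begin{equation}\label{transfer}
S(p)=A+BZ(p)\big(I-DZ(p)\big)^{-1}C .
\end{equation}

\medskip
\noindent\textbf{Realization Theorem.} {\em Let $E$ be as in \eqref{formtype}. For a function $F:\Tube_d\to B(E)$, these three conditions are equivalent.
\begin{description}
\item[P] $F$ is an isotropic response.
\item[R] There are $H$ and $U_0,\dots,U_d$ such that, with $S$ as in \eqref{transfer}, $I-S$ is invertible on $\Tube_d$ and $F=i(I+S)(I-S)^{-1}$.
\item[L] $F$ is an isotropic response that satisfies \eqref{balance} with $K=I_H\otimes\gamma$ for some Hilbert space $H$.
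\end{description}}
\medskip

The unitaries $U_r$ need satisfy no relations, so this is a parametrization of the whole class. General realization theorems on domains defined by matrix inequalities, as in \cite{BB}, require a von Neumann inequality as a hypothesis. Here the only hypotheses are isotropy and pointwise positivity.

Section 2 collects what we need about differential forms. Sections 3, 4 and 5 prove the Realization, Interpolation and Classification Theorems in turn. Several tools are borrowed. Agler's theorem \cite{Ag} is our starting point, and averaging it over the exchange of the variables is an idea of Agler and Young \cite{AY}. The lurking isometry argument and the uniqueness of minimal unitary realizations in one variable are standard, see \cite{AM} and \cite{BT}. Facts about representations of $O(d)$ can be found in \cite{GW}. The new steps are the gluing of two-variable realizations along the exterior algebra in Section 3 and the construction and rigidity argument of Section 5.

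\section{Differential forms}

Throughout this section $E$ is as in \eqref{formtype}.

\subsection{The transfer function}
We shall use the elementary identity
\begin{equation}\label{green}
\langle a+ib,a'+ib'\rangle-\langle a-ib,a'-ib'\rangle=-2i\big(\langle a,b'\rangle-\langle b,a'\rangle\big).
\end{equation}
For any velocity symbol, $\im L(p)\ge\im\omega-|\im k|>0$ on $\Tube_d$. Since $L(p)$ is bounded, \eqref{green} gives $\|Z(p)\|<1$. Hence \eqref{transfer} defines a holomorphic function.

\begin{lem}\label{easy}
Let $U_0,\dots,U_d$ be arbitrary unitaries as above.
\begin{enumerate}
\item $S$ is isotropic and contractive. Moreover $S(p)m=m'$ if and only if $U(m,Z(p)x)=(m',x)$ for some $x\in H\otimes\Lambda$.
\item The kernel of $I-S(p)$ does not depend on $p$.
\item If this kernel is zero, then $F=i(I+S)(I-S)^{-1}$ satisfies \textbf{(L)}. The function $u=(L+i)^{-1}(I-DZ)^{-1}C(F+i)$ gives \eqref{balance}, and
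\begin{equation}\label{graph}
U\big((F+i)e,\ (L-i)ue\big)=\big((F-i)e,\ (L+i)ue\big)\quad\mbox{for }e\in E.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The operator $U$ commutes with $O(d)$ and $\gamma(gk)=g\gamma(k)g^{-1}$, so $S$ is isotropic. The equation $U(m,Zx)=(m',x)$ is equivalent to the pair $x=(I-DZ)^{-1}Cm$ and $m'=Sm$. It implies $\|m'\|^2=\|m\|^2+\|Zx\|^2-\|x\|^2\le\|m\|^2$. This proves (1).

If $S(p_0)m=m$ for a unit vector $m$, the maximum principle gives $\langle S(p)m,m\rangle=1$ for all $p$. Then $S(p)m=m$, which proves (2).

In (3) we have $S(F+i)=F-i$. Taking $m=(F+i)e$ in (1) gives $x=(L+i)ue$ and $Zx=(L-i)ue$, which is \eqref{graph}. Now write \eqref{graph} at $p$ and at $p'$, take inner products and apply \eqref{green}. The result is \eqref{balance}. Putting $p'=p$ shows that $\im F\ge0$.
\end{proof}

\subsection{The sectors}
Let $\Lambda_\perp^q$ be the $q$th exterior power of the span of $e_2,\dots,e_d$. Then $\Lambda^r=\Lambda_\perp^r\oplus(e_1\wedge\Lambda_\perp^{r-1})$, and $\gamma(e_1)$ exchanges $\eta$ and $e_1\wedge\eta$ for $\eta\in\Lambda_\perp^q$. Identifying $e_1\wedge\Lambda_\perp^q$ with $\Lambda_\perp^q$, we obtain
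\begin{equation}\label{split}
E=\bigoplus_{q=0}^{d-1}(M_q\oplus M_{q+1})\otimes\Lambda_\perp^q,\qquad
H\otimes\Lambda=\bigoplus_{q=0}^{d-1}(H\oplus H)\otimes\Lambda_\perp^q .
\end{equation}
We call the $q$th summand the $q$th sector. On it,
\begin{equation}\label{sectorform}
U=(U_q\oplus U_{q+1})\otimes I\quad\mbox{and}\quad
L(\omega,\kappa e_1)=\begin{pmatrix}\omega&-\kappa\\-\kappa&\omega\end{pmatrix}\otimes I .
\end{equation}
On any direct sum of two spaces, $J$ will denote $I\oplus(-I)$.

\begin{lem}\label{sectors}
If $F$ is an isotropic response on $E$, then $F(\omega,\kappa e_1)=\bigoplus_qF_q(\omega,\kappa)\otimes I$, where $F_q:\Tube_1\to B(M_q\oplus M_{q+1})$ is holomorphic and $\im F_q\ge0$. There are functions $f_r$ with values in $B(M_r)$ such that
\begin{equation}\label{matching}
F_q(\omega,-\kappa)=JF_q(\omega,\kappa)J\quad\mbox{and}\quad F_q(\omega,0)=f_q(\omega)\oplus f_{q+1}(\omega).
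\end{equation}
\end{lem}

\begin{proof}
The exterior powers of $\C^m$ are irreducible and pairwise inequivalent under $O(m)$. Since $F(\omega,\kappa e_1)$ commutes with the stabilizer $O(d-1)$ of $e_1$, Schur's lemma gives the decomposition. The reflection in $e_1^\perp$ acts as $J\otimes I$ on each sector, which gives the first identity. Finally, $F(\omega,0)$ commutes with all of $O(d)$, so it equals $\bigoplus_rf_r(\omega)\otimes I_{\Lambda^r}$. This gives the second identity.
\end{proof}

\section{Proof of the Realization Theorem}

Lemma \ref{easy} shows that \textbf{(R)} implies \textbf{(L)}, and \textbf{(L)} contains \textbf{(P)}. To get from \textbf{(P)} to \textbf{(R)}, we realize each sector separately and then make neighbouring sectors share a unitary. The first step uses the following form of Agler's theorem (\cite{Ag}, see also \cite{BT}). If $S$ is a holomorphic contractive $B(M)$-valued function on the bidisk $\mathbb D^2$, with $\dim M<\infty$, then there are separable Hilbert spaces $G_j$ and functions $g_j:\mathbb D^2\to B(M,G_j)$ such that
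\begin{equation}\label{agler}
I-S(w)^*S(z)=\sum_{j=1}^2(1-\overline w_jz_j)\,g_j(w)^*g_j(z)\quad\mbox{for }z,w\in\mathbb D^2.
\end{equation}

Let $U^\pm$ be unitaries on $M^\pm\oplus H$. We say that the pair $(U^+,U^-)$ \emph{realizes} a function on $\Tube_1$ if the function equals $A+BZ(I-DZ)^{-1}C$. Here $A,B,C,D$ are the blocks of $U^+\oplus U^-$ on $(M^+\oplus M^-)\oplus(H\oplus H)$, and $Z$ is the Cayley transform of $\left(\begin{smallmatrix}\omega&-\kappa\\-\kappa&\omega\end{smallmatrix}\right)$ on $H\oplus H$.

\begin{lem}[One sector]\label{onesector}
Let $M^\pm$ be finite dimensional. Let $S:\Tube_1\to B(M^+\oplus M^-)$ be holomorphic and contractive, with $S(\omega,-\kappa)=JS(\omega,\kappa)J$. Then $S$ is realized by a pair $(U^+,U^-)$ with $H$ separable.
\end{lem}

\begin{proof}
The coordinates $z_1=c(\omega-\kappa)$ and $z_2=c(\omega+\kappa)$ identify $\Tube_1$ with $\mathbb D^2$. With $\tilde z=(z_2,z_1)$ we have $S(\tilde z)=JS(z)J$ and $Z(\tilde z)=JZ(z)J$. Take $g_1,g_2$ from \eqref{agler}, let $H=G_1\oplus G_2$, and define
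$$g(z)=\frac1{\sqrt2}\begin{pmatrix}g_1(z)\\g_2(\tilde z)J\end{pmatrix},\qquad h(z)=g(\tilde z)J,\qquad x(z)=\frac1{\sqrt2}\begin{pmatrix}g(z)+h(z)\\g(z)-h(z)\end{pmatrix}.$$
Write \eqref{agler} at $(\tilde z,\tilde w)$, conjugate it by $J$, and average with \eqref{agler} itself. This gives
$$I-S(w)^*S(z)=(1-\overline w_1z_1)g(w)^*g(z)+(1-\overline w_2z_2)h(w)^*h(z).$$
The operator $Z(z)$ multiplies vectors $(a,a)$ by $z_1$ and vectors $(a,-a)$ by $z_2$. So the right hand side equals $x(w)^*(I-Z(w)^*Z(z))x(z)$. Consequently
\begin{equation}\label{lurking}
\big(m,\ Z(z)x(z)m\big)\longmapsto\big(S(z)m,\ x(z)m\big)
\end{equation}
extends to an isometry between the closed spans of these vectors.

We have $x(\tilde z)J=Jx(z)$. Replacing $(z,m)$ by $(\tilde z,Jm)$ therefore applies $J\oplus J$ to both sides of \eqref{lurking}. Thus the isometry commutes with $J\oplus J$, and it splits into an isometry between subspaces of $M^+\oplus H$ and one between subspaces of $M^-\oplus H$. Replace $H$ by $H\oplus\ell^2$. All four subspaces then have countably infinite codimension, so the two isometries extend to unitaries $U^+$ and $U^-$. Now \eqref{lurking} reads $A+BZx=S$ and $C+DZx=x$. Eliminating $x$ gives the formula.
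\end{proof}

For a unitary $W=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $M\oplus H$, let $\theta_W(z)=A+zB(I-zD)^{-1}C$ for $|z|<1$. The vectors $W^nm$, with $n\in\mathbb Z$ and $m\in M$, span a reducing subspace that contains $M$. Hence $W=W'\oplus W''$, where $W'$ is the restriction to this subspace and $W''$ acts on a subspace of $H$. The next lemma is classical, and we include its short proof.

\begin{lem}\label{unique}
The function $\theta_W$ determines $W'$ up to a unitary equivalence that is the identity on $M$.
\end{lem}

\begin{proof}
By the Schur complement formula, $P_M(I-zW)^{-1}|_M=(I-z\theta_W(z))^{-1}$. So $\theta_W$ determines $P_MW^n|_M$ for $n\ge0$, and with it all inner products of the vectors $W^nm$.
\end{proof}

\begin{lem}[Gluing]\label{gluing}
Let $F_0,\dots,F_{d-1}$ be holomorphic on $\Tube_1$, have non-negative imaginary parts and satisfy \eqref{matching}. Then there are a Hilbert space $H$ and unitaries $U_r$ on $M_r\oplus H$ such that $(U_q,U_{q+1})$ realizes $c(F_q)$ for every $q$.
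\end{lem}

\begin{proof}
By Lemma \ref{onesector}, $c(F_q)$ is realized by unitaries $U_q^+$ on $M_q\oplus H_q$ and $U_q^-$ on $M_{q+1}\oplus H_q$. Two operations on a pair leave the realized function unchanged.
\begin{itemize}
\item[(a)] Replace $H_q$ by $H_q\oplus\ell^2$ and $U_q^\pm$ by $U_q^\pm\oplus N_q^\pm$, where $N_q^\pm$ are any unitaries on $\ell^2$. The added space $\ell^2\oplus\ell^2$ reduces $Z$ and $D$, and it is annihilated by $B$ and $C^*$.
\item[(b)] Transport both $U_q^+$ and $U_q^-$ by one unitary from $H_q$ onto another space. This preserves the form of $Z$.
\end{itemize}

At $\kappa=0$ we have $Z=c(\omega)I$. So \eqref{matching} gives
$$\theta_{U_{r-1}^-}(c(\omega))=c(f_r(\omega))=\theta_{U_r^+}(c(\omega))\quad\mbox{for }1\le r\le d-1 .$$
By Lemma \ref{unique}, $(U_{r-1}^-)'$ and $(U_r^+)'$ are equivalent. The complementary parts need not be equivalent, and they cannot be discarded, since they may contribute when $\kappa\ne0$. We therefore give each sector an idle copy of its neighbour's complementary part. That is, we apply (a) with
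$$N_{r-1}^-\cong(U_r^+)''\oplus I_{\ell^2},\qquad N_r^+\cong(U_{r-1}^-)''\oplus I_{\ell^2}\qquad(1\le r\le d-1)$$
and with $N_0^+=N_{d-1}^-=I$. The enlarged versions of $U_{r-1}^-$ and $U_r^+$ are both equivalent to
$$(U_r^+)'\oplus(U_r^+)''\oplus(U_{r-1}^-)''\oplus I_{\ell^2},$$
by unitaries that are the identity on $M_r$.

Keep the old names for the enlarged objects. We have found unitaries $Y_r:H_r\to H_{r-1}$ with $(I\oplus Y_r)U_r^+=U_{r-1}^-(I\oplus Y_r)$. Use (b) to move the $q$th pair to $H=H_0$ by $Y_1\cdots Y_q$. After this, $U_r^+=U_{r-1}^-$ for $1\le r\le d-1$. Call this operator $U_r$, and put $U_0=U_0^+$ and $U_d=U_{d-1}^-$.
\end{proof}

Now let $F$ satisfy \textbf{(P)}. Apply Lemma \ref{gluing} to the functions of Lemma \ref{sectors}, and let $S$ be the function \eqref{transfer} built from the resulting unitaries. By \eqref{sectorform}, $S=c(F)$ at the points $(\omega,\kappa e_1)$. Both sides are isotropic, so $S=c(F)$ whenever $k$ is real. Both are holomorphic on the connected set $\Tube_d$, so $S=c(F)$ everywhere. Thus $I-S=2i(F+i)^{-1}$ is invertible and $F=i(I+S)(I-S)^{-1}$. This is \textbf{(R)}.\qed

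\section{Proof of the Interpolation Theorem}

Here $M_1=\C$ and the other multiplicity spaces are zero. Put $p_j=(\omega_j,\kappa_je_1)$. Let $\eta_j=e_1$ if $\tau_j$ is $\parallel$, and $\eta_j=e_2$ if $\tau_j$ is $\perp$. In the first case $\gamma(e_1)\eta_j=1$ has degree $r_j=0$. In the second case $\gamma(e_1)\eta_j=e_1\wedge e_2$ has degree $r_j=2$. For $x_j,y_j\in H$, set
\begin{equation}\label{uj}
u_j=x_j\otimes\eta_j+y_j\otimes\gamma(e_1)\eta_j,\quad a_j=\omega_jx_j-\kappa_jy_j,\quad b_j=\omega_jy_j-\kappa_jx_j .
\end{equation}
Then $L(p_j)u_j=a_j\otimes\eta_j+b_j\otimes\gamma(e_1)\eta_j$. Separating degrees, we see that the equation
\begin{equation}\label{node}
U\big((w_j+i)\eta_j,\ (L(p_j)-i)u_j\big)=\big((w_j-i)\eta_j,\ (L(p_j)+i)u_j\big)
\end{equation}
is equivalent to the two equations
\begin{equation}\label{nodes}
U_1(w_j+i,\ a_j-ix_j)=(w_j-i,\ a_j+ix_j),\qquad U_{r_j}(b_j-iy_j)=b_j+iy_j .
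\end{equation}
By \eqref{green}, the prescription for $U_1$ preserves inner products exactly when \eqref{I1} holds. The prescriptions for $U_0$ and $U_2$ do so exactly when \eqref{I2} holds.

Suppose that $F$ interpolates the data. Take $U$ from the Realization Theorem and $u$ from Lemma \ref{easy}. At $p_j$, every operator in the formula for $u$ preserves the sectors and acts trivially on the factor $\Lambda_\perp^q$. So $u_j=u(p_j)\eta_j$ has the form \eqref{uj}. Equation \eqref{graph} gives \eqref{node}, and hence \eqref{I1} and \eqref{I2}. The $2n$ vectors span a space of dimension at most $2n$, so they can be placed in $\C^{2n}$.

Conversely, suppose that vectors in $H=\C^{2n}$ satisfy \eqref{I1} and \eqref{I2}. Then \eqref{nodes} defines isometries on subspaces of finite dimensional spaces. Extend them to unitaries $U_0,U_1,U_2$, put $U_r=I$ for $r>2$, and define $S$ by \eqref{transfer}. By \eqref{node} and Lemma \ref{easy}(1),
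\begin{equation}\label{hit}
(w_j+i)S(p_j)\eta_j=(w_j-i)\eta_j .
\end{equation}
The kernel of $I-S(p)$ is independent of $p$, hence invariant under $O(d)$. By \eqref{hit} it is not all of $\C^d$, so it is zero. Thus $F=i(I+S)(I-S)^{-1}$ is an isotropic response, and \eqref{hit} says that $F(p_j)\eta_j=w_j\eta_j$.\qed

\section{Proof of the Classification Theorem}

Part (1) follows from the Realization Theorem and the next lemma. The lemma adapts to velocity symbols a standard construction from the theory of Nevanlinna representations, compare \cite{ATY} and \cite{BK}.

\begin{lem}\label{hamiltonian}
A local response that obeys \eqref{sumrule} has the form \eqref{ham}.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the linear span of the vectors $u(p)e$. Compressing $K$ to its closure, we may assume that $\mathcal D$ is dense in $\X$. By \eqref{balance}, $y^2u(iy,0)^*u(iy,0)=y\im F(iy,0)$, which is bounded. So along some sequence $y_n\to\infty$ the operators $-iy_nu(iy_n,0)$ converge weakly to an operator $V$, while $u(iy_n,0)\to0$ and $F(iy_n,0)\to0$. Putting $p'=(iy_n,0)$ in \eqref{balance} and passing to the limit gives $F(p)=V^*u(p)$. Now \eqref{balance} can be rewritten as
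$$u(p')^*\big(L(p)u(p)+V\big)=\big(L(p')u(p')+V\big)^*u(p).$$
Since $\mathcal D$ is dense, this shows that $T_0u(p)e=L(p)u(p)e+Ve$ gives a well defined symmetric operator on $\mathcal D$. The operator $T_0\oplus(-T_0)$ has equal deficiency indices, so it has a self-adjoint extension $T$ on $\X\oplus\X$. Extend $K$, $V$ and $u$ by zero. Then $(T-L(p))u(p)=V$. The operator $T-L(p)$ is invertible because $\im L(p)$ is bounded and strictly positive. Hence $F=V^*(T-L)^{-1}V$.
\end{proof}

For the negative statements, fix a $B(E)$-valued homogeneous polynomial $P(k)$ of degree $2N\ge2$ whose values on the unit sphere of $\R^d$ are self-adjoint contractions. We shall build a response whose dependence on the direction of $k$ is given by $P$. We then show that a local realization of it forces $P$ to be quadratic on the sphere.

Choose sets $\mathcal B\subset(-1,1)$ and $\mathcal C\subset(\frac12,1)$ of $2N$ points each, with $\mathcal B=-\mathcal B$. The monomials $b^rc^s$ with $0\le r,s<2N$ form a basis for the functions on $\mathcal B\times\mathcal C$. So for $\delta>0$ there are unique real functions $\alpha,\beta$ on this grid with
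\begin{equation}\label{moments}
\sum\alpha(b,c)\,c=\delta,\qquad\sum\beta(b,c)\,b=-\delta,
\end{equation}
and with all their other moments against these monomials equal to zero. By uniqueness, $\alpha$ is even and $\beta$ is odd in $b$. Expanding in powers of $\kappa$, we find that
\begin{equation}\label{flat}
\sum_{\mathcal B\times\mathcal C}(\alpha+\beta\kappa)(b+c\kappa)^m=0\quad\mbox{for }0\le m<2N .
\end{equation}
Indeed, the two non-zero moments occur only for $m=1$, where they cancel.

Let $j=(\Omega_j,b_j,c_j)$ run over $\{2,-2\}\times\mathcal B\times\mathcal C$. Write $\alpha_j=\alpha(b_j,c_j)$ and $\beta_j=\beta(b_j,c_j)$, and put
$$q_j(\kappa)=1+b_j\kappa+c_j\kappa^2,\qquad l_j(\kappa)=\tfrac12\Omega_j(\alpha_j+\beta_j\kappa),\qquad D_j=q_j(\kappa)-(\omega-\Omega_j)^2 .$$
We have $b_j^2<4c_j$, and $\alpha,\beta$ are proportional to $\delta$. So we can fix $\delta$ so small that $l_j^2\le q_j$ on $\R$ for all $j$. Define
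\begin{equation}\label{FP}
F_P(\omega,k)=\sum_j\frac{\omega-\Omega_j}{D_j}\,I+\frac{P(k)}{\kappa^{2N}}\sum_j\frac{l_j(\kappa)}{D_j},\qquad\kappa^2=k_1^2+\dots+k_d^2 .
\end{equation}

\begin{lem}[Construction]\label{construction}
The function $F_P$ is a rational response. It is odd in $\omega$ and obeys \eqref{sumrule}.
\end{lem}

\begin{proof}
\textbf{1. Rationality.} The symmetry $b\to-b$ shows that both sums in \eqref{FP}, as well as $Q=\prod_jD_j$, are even in $\kappa$. The symmetry $\Omega\to-\Omega$ shows that both sums are odd in $\omega$. For non-real $\omega$ and small $\kappa$,
$$\frac1{D_j}=\sum_{m\ge0}\frac{(-\kappa)^m(b_j+c_j\kappa)^m}{(1-(\omega-\Omega_j)^2)^{m+1}} .$$
By \eqref{flat}, applied for each value of $\Omega_j$, the second sum in \eqref{FP} is $O(\kappa^{2N})$. Thus $Q$ and $QF_P$ are polynomials in $(\omega,k)$.

\textbf{2. Holomorphy.} For $k\in\C^d$ we have $2(\im\kappa)^2=|\kappa^2|-\re\kappa^2\le2|\im k|^2$. Hence $\im\omega>|\im\kappa|$ on $\Tube_d$. Choose $\zeta\in\C$ with $2\re\zeta=b_j$ and $|\zeta|^2=c_j<1$. Then $-D_j$ is the determinant of
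$$\begin{pmatrix}\omega-\Omega_j&1+\overline\zeta\kappa\\1+\zeta\kappa&\omega-\Omega_j\end{pmatrix}.$$
The imaginary part of this matrix is at least $\im\omega-|\im\kappa|>0$, so the matrix is invertible. Therefore $Q$ has no zero in $\Tube_d$.

\textbf{3. Positivity.} For $\kappa\in\R$ and a unit vector $\xi\in\R^d$, partial fractions give
\begin{equation}\label{spectral}
F_P(\omega,\kappa\xi)=\frac12\sum_j\sum_\pm\frac{I\pm l_jq_j^{-1/2}P(\xi)}{\Omega_j\pm\sqrt{q_j}-\omega}.
\end{equation}
The numerators lie between $0$ and $2I$. So for real $k$ we have $\im F_P\ge0$ and $\|F_P\|\le\mathrm{const}/\im\omega$. In particular \eqref{sumrule} holds.

A general point of $\Tube_d$ can be written as $a+(i\epsilon,0)+iv$, with $a\in\R^{1+d}$, $\epsilon>0$ and $v$ in the open forward light cone. The function $t\mapsto F_P(a+(i\epsilon,0)+tv)$ is rational and has no poles in $\im t\ge0$. On the real axis it is bounded and has non-negative imaginary part. Being rational, it is bounded near infinity as well, so it is the Poisson integral of its boundary values. Taking $t=i$ finishes the proof.
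\end{proof}

\begin{lem}[Rigidity]\label{rigidity}
If $F_P$ is local, then $P$ agrees on the unit sphere with a homogeneous polynomial of degree two.
\end{lem}

\begin{proof}
By Lemma \ref{hamiltonian}, $F_P$ has the form \eqref{ham}. Fix unit vectors $e\in E$ and $\xi\in\R^d$. Put $v=Ve$, $t=\langle P(\xi)e,e\rangle$ and $T_\kappa=T+\kappa K(\xi)$ for real $\kappa$. By \eqref{spectral}, the spectral measure of $T_\kappa$ at $v$ is
\begin{equation}\label{measure}
\mu_\kappa=\frac12\sum_j\sum_\pm\big(1\pm t\,l_jq_j^{-1/2}\big)\,\big[\Omega_j\pm\sqrt{q_j}\,\big],
\end{equation}
where $[\lambda]$ denotes the unit mass at $\lambda$.

\textbf{1. The vectors $T_\kappa^mv$ are polynomials in $\kappa$.} Since $\mu_\kappa$ has compact support, $T_\kappa^mv$ is defined and lies in $\dom T_\kappa=\dom T$ for all $m$ and $\kappa$. If it is a polynomial in $\kappa$, then its coefficients are linear combinations of its values, so they lie in $\dom T$. Hence $T_\kappa^{m+1}v$ is a polynomial too.

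\textbf{2. The curves $D_j=0$ meet only over real $\kappa$.} For $j\ne m$, let $R_{jm}(\kappa)$ be the resultant of $D_j$ and $D_m$ with respect to $\omega$. If $\Omega_j=\Omega_m$, then
$$R_{jm}=(q_j-q_m)^2=\kappa^2\big(b_j-b_m+(c_j-c_m)\kappa\big)^2 .$$
This is a non-zero polynomial with only real zeros. If $\Omega_j\ne\Omega_m$, then $R_{jm}=256-32(q_j+q_m)+(q_j-q_m)^2$. On the real line this equals
$$\Big(16-\big(\sqrt{q_j}+\sqrt{q_m}\big)^2\Big)\Big(16-\big(\sqrt{q_j}-\sqrt{q_m}\big)^2\Big).$$
Both factors are positive at $\kappa=0$, and they have no common zero because $q_jq_m>0$. The first factor tends to $-\infty$ at both ends of $\R$, so it has at least two zeros. If $c_j=c_m$, then $\deg R_{jm}\le2$. If $c_j\ne c_m$, then $\deg R_{jm}=4$ and the second factor also has two zeros, for the same reason. In either case all zeros of $R_{jm}$ are real.

\textbf{3. The spectral components of $v$ do not move.} Call a real $\kappa$ regular if no $R_{jm}$ vanishes there. There are real polynomials $a_{jm}(\omega,\kappa)$ with $a_{jm}D_m\equiv R_{jm}$ modulo $D_j$. For regular $\kappa$, the polynomial in $\omega$
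$$\pi_j(\omega,\kappa)=\prod_{m\ne j}\frac{a_{jm}D_m}{R_{jm}}$$
equals $1$ at the two zeros of $D_j$ and vanishes at the zeros of the other $D_m$. Put $v_j=\pi_j(T_\kappa,\kappa)v$. From \eqref{measure} we get
\begin{gather}
v=\sum_jv_j,\qquad\|v_j\|=1,\qquad(T_\kappa-\Omega_j)^2v_j=q_j(\kappa)v_j,\label{components}\\
\langle v_j,T_\kappa^2v\rangle=4+q_j(\kappa)+2t\,\Omega_jl_j(\kappa).\label{second}
\end{gather}
By Steps 1 and 2, for any fixed vector $y$ the function $\langle v_j,y\rangle$ is rational in $\kappa$ and has no non-real poles. It is bounded on the regular points, because $\|v_j\|=1$. Such a function is constant. So $v_j$ does not depend on $\kappa$.

\textbf{4. A quadratic invariant.} The vector $(T-\Omega_j)v_j+\kappa K(\xi)v_j$ lies in $\dom T$ for all regular $\kappa$, hence so do both of its coefficients. We may therefore expand the last equation in \eqref{components}. The coefficient of $\kappa^2$ gives $K(\xi)^2v_j=c_jv_j$. Both sides of \eqref{second} are polynomials in $\kappa$, so at $\kappa=0$ we obtain $\langle v_j,T^2v\rangle=5+4t\alpha_j$. Each grid point occurs for two values of $j$, and \eqref{moments} yields
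$$\big\langle K(\xi)^2Ve,\ T^2Ve\big\rangle=\sum_jc_j(5+4t\alpha_j)=5\sum_jc_j+8\delta\,\langle P(\xi)e,e\rangle .$$
The left hand side is a quadratic form in $\xi$, and constants are multiples of $|\xi|^2$ on the sphere. Since $\delta\ne0$, the function $\langle P(\xi)e,e\rangle$ is a quadratic form on the sphere for every $e$. Polarization in $e$ completes the proof.
\end{proof}

It remains to choose $P$. For a unit vector $\xi$, let $s_\xi$ be the reflection in $\xi^\perp$. The matrix coefficients of $\rho$ are polynomial functions on $O(d)$, and $s_\xi=s_{-\xi}$. Hence $\rho(s_\xi)=P(\xi)$ for a homogeneous polynomial $P$ of some even degree $2N\ge2$. Its values on the sphere are self-adjoint unitaries. Since $s_{g\xi}=gs_\xi g^{-1}$, we have $P(gk)=\rho(g)P(k)\rho(g)^{-1}$, so $F_P$ is isotropic. Part (2) of the theorem now follows from Lemmas \ref{construction} and \ref{rigidity} and the next lemma.

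\begin{lem}
If $\rho(s_\xi)$ is a quadratic function of $\xi$ on the unit sphere, then $E$ is a direct sum of exterior powers.
\end{lem}

\begin{proof}
The rotation through the angle $\vartheta$ in the plane of $e_1,e_2$ is $s_\xi s_{e_1}$, with $\xi=\cos(\vartheta/2)e_1+\sin(\vartheta/2)e_2$. So its image under $\rho$ is a trigonometric polynomial in $\vartheta$ of degree at most one. It follows that the highest weight of every irreducible constituent of $E$ under $SO(d)$ has all its entries in $\{0,1,-1\}$. The representations of $SO(d)$ with such highest weights are the constituents of $\Lambda$. By Frobenius reciprocity, every irreducible summand of $E$ under $O(d)$ occurs in
$$\mathrm{Ind}_{SO(d)}^{O(d)}\Lambda\cong\Lambda\oplus(\Lambda\otimes\det).$$
Since $\Lambda^r\otimes\det\cong\Lambda^{d-r}$, each such summand is an exterior power.
\end{proof}

For part (3), suppose first that $G$ is transitive on the sphere. A $G$-invariant scalar response is then $O(d)$-invariant for real $k$, and hence on all of $\Tube_d$. It is local by part (1).

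Suppose that $G$ is not transitive. Then $G\cup(-G)$ is not transitive either, since the sphere is connected and cannot be the union of two disjoint closed orbits. By the Weierstrass theorem, some real polynomial is positive on one orbit of $G\cup(-G)$ and negative on another. Averaging it gives an even $G$-invariant polynomial that is not constant on the sphere. Its powers are linearly independent on the sphere, so one of them is not quadratic there. Make this power homogeneous by inserting factors $|k|^2$, and scale it to have modulus at most one on the sphere. With this choice of $P$, the response $F_P$ is $G$-invariant, and it is not local by Lemma \ref{rigidity}.\qed

\section{Epilogue}

\begin{enumerate}

\item Allowing the hidden system to lose energy does not enlarge the class of local responses. Suppose that the right hand side of \eqref{balance} has an extra term $2i\,r(p')^*r(p)$, with $r$ operator valued. Let $\tilde u(p)$ be the tensor product of $\sqrt2\,r(p)$ with the function $e^{i\omega s}$ in $L^2(0,\infty)$. The extra term equals $(\omega-\overline{\omega'})\tilde u(p')^*\tilde u(p)$. So \eqref{balance} holds with $u\oplus\tilde u$ and $K\oplus0$.

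\item The counterexamples cannot be approximated by local responses. Indeed, \eqref{balance} gives $\|u(p)\|^2\le\|F(p)\|/(\im\omega-|\im k|)$. If local responses converge pointwise to a response $F$, their functions $u$ and velocity symbols therefore define, on the ultraproduct of the state spaces, a solution of \eqref{balance} for $F$.

\item Reflection symmetry is not needed for part (1) of the Classification Theorem, so optically active media are included. Let $E$ be as in \eqref{formtype}, and let the response $F$ be equivariant under $SO(d)$ only. Consider the functions $f:O(d)\to E$ with $f(hg)=\rho(h)f(g)$ for $h\in SO(d)$. Under right translation they form the representation $E\oplus(E\otimes\det)$, which is again a sum of exterior powers. The formula $(\tilde F(\omega,k)f)(g)=F(\omega,gk)f(g)$ defines an isotropic response on it. Hence $\tilde F$ is local, and so is its direct summand $F$.

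\end{enumerate}

\end{document}
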